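# A short proof that the coalgebraic belief construction is correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori and Watanabe proved that a partially observable coalgebra and its belief coalgebra have the same semantics. We derive their theorem, in full categorical generality, from a one-step identity: averaging a value function over beliefs commutes with the Bellman operators. The proof also shows that their strictness hypothesis is unnecessary.

## 1. Known results and what is new

The reduction of a partially observable Markov decision process (POMDP) to a process on beliefs goes back to Åström [1]. Kori and Watanabe [2] generalized the construction to coalgebras for a strong monad on a cartesian closed category, building on the determinization of Silva, Bonchi, Bonsangue and Rutten [3]. Their main theorem [2, §6] says that the construction preserves semantics. To my knowledge, theirs is the only existing proof at this generality. The later work of Baltieri and Virgo [4] obtains Bayesian updates from a different construction.

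The proof in [2] unfolds both systems for $n$ steps and compares the resulting maps into $(FT)^n(-)$. It uses two preparatory lemmas. The second shows, by a ten-step calculation, that a certain comparison map respects transitions after applying $FT$ and composing with $F^2\mu\circ F\lambda$. An inductive diagram chase through $F^{n+1}T^{n+1}$ then finishes the argument.

This paper contributes two things.

1. **A simpler proof.** We compare value functions instead of unfoldings. Let $L$ average a value function over a belief, and let $\Phi$ and $\Phi'$ be the Bellman operators of the system and of its belief system. We show that
$$L\bot=\bot\qquad\text{and}\qquad \Phi'L=L\Phi ,$$
and the theorem follows at once. Only a single transition is ever examined, and no result of [2] is used.

2. **One hypothesis fewer.** The proof in [2] relies on the strictness condition $\sigma\circ T\bot_X=\bot_{TX}$. For that reason its authors set aside the powerset monad that includes the empty set. We do not need this condition.

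The idea behind $L$ is classical. For POMDPs, the value of a fixed plan is linear in the belief (Smallwood and Sondik [5]). Without observations and schedulers, the semantics of a determinized coalgebra is the algebraic extension of the original semantics [3, 6]. We show that the same invariant works in the setting of [2].

## 2. The theorem

This section recalls the definitions of [2].

Let $\mathbb C$ be a cartesian closed category with pullbacks and countable coproducts. Variables in formulas denote generalized elements, so $\mathbb C$ need not be well-pointed. Fix the following data.

- A strong functor $F$ and a strong monad $(T,\eta,\mu)$ on $\mathbb C$. We write $\mathrm{st}\colon X\times HY\to H(X\times Y)$ for the strength of any strong functor $H$. Composite functors carry the composite strength.
- A strong distributive law $\lambda\colon TF\Rightarrow FT$. A natural transformation $\theta$ is *strong* if $\theta\circ\mathrm{st}=\mathrm{st}\circ(\mathrm{id}\times\theta)$. By the definition of a strong monad, $\eta$ and $\mu$ are strong too.
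- An *ordered object* $\Omega$. This means that each $\mathbb C(X,\Omega)$ is a complete lattice and that precomposition preserves all joins. In particular, precomposition preserves $\bot$.
- Morphisms $\sigma\colon T\Omega\to\Omega$ and $\rho\colon F\Omega\to\Omega$, and an object $A$ of actions.

### Systems and their semantics

A *system*, or pointed partially observable coalgebra, is a triple $c=(i,\delta,o)$ with
$$i\colon I\to S,\qquad \delta\colon S\to (FTS)^A,\qquad o\colon S\to O .$$

Let $O^*$ and $O^+$ be the objects of finite words and of nonempty finite words over $O$. Call $P=A^{O^*}$ the object of *plans*. A plan $p$ plays the action $p(\varepsilon)$ now. After observing $y$, it continues as the plan $\partial(p,y)=(z\mapsto p(yz))$. Put
$$d(p,s)=\delta(s)(p(\varepsilon)),\qquad k_o(p,s)=\big(\partial(p,o(s)),\,s\big).$$

The scheduled coalgebra is
$$\mathsf{Sch}(c)=FT(k_o)\circ\mathrm{st}\circ\langle\pi_1,d\rangle\colon\ P\times S\to FT(P\times S).$$
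(In [2] the factors are written in the other order, and $p$ is restricted to $O^+$ before the strength is applied. By naturality of the strength, this gives the same map.)

The Bellman operator on $\mathbb C(P\times S,\Omega)$ and the semantics of $c$ are
$$\Phi_c(v)=\rho\circ F\sigma\circ FTv\circ\mathsf{Sch}(c),$$
$$V(c)=\bigvee_{u\colon O^+\to A,\ n\in\mathbb N}\Phi_c^n(\bot)\circ\langle\tilde u\circ o,\mathrm{id}\rangle\circ i ,$$
where $\tilde u\colon O\to P$ is given by $\tilde u(y)(z)=u(yz)$.

### The belief system

The object $B$ of *beliefs* is the pullback of $To$ along $\eta_O$. Its projections $\iota\colon B\to TS$ and $q\colon B\to O$ satisfy
$$To\circ\iota=\eta\circ q. \tag{1}$$
The unit $e\colon S\to B$ is the unique map with
$$\iota\circ e=\eta,\qquad q\circ e=o. \tag{2}$$
A *belief decomposition* in the sense of [2] provides, as its component at $o$, a map $\alpha\colon TS\to TB$ with
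$$\mu\circ T\iota\circ\alpha=\mathrm{id}. \tag{3}$$
We allow any map $\alpha$ satisfying (3).

The *belief system* is $c'=(e\circ i,\delta',q)$. Its transition map applies $\iota$, then the determinization of $\delta$, then $(F\alpha)^A$. Explicitly, with $\delta^\dagger(a,s)=\delta(s)(a)$,
$$\delta'(b)(a)=\big(F\alpha\circ F\mu\circ\lambda\circ T\delta^\dagger\circ\mathrm{st}\big)(a,\iota b).$$

**Theorem.** *Assume the following.*

- **(H1)** *$\sigma$ is an Eilenberg–Moore algebra, and $\sigma\circ T\rho=\rho\circ F\sigma\circ\lambda$.*
- **(H2)** *$\mathrm{st}\circ\langle q,\iota\rangle=T\langle o,\mathrm{id}\rangle\circ\iota\colon B\to T(O\times S)$.*

*Then $V(c')=V(c)$.*

The assumption $(\star)$ of [2] consists of (H1), (H2), monotonicity of $\rho$ and $\sigma$, and strictness. So this statement contains the main theorem of [2].

## 3. Treating the plan as a parameter

Write $f\colon X\rightsquigarrow Y$ for a morphism $f\colon P\times X\to Y$. These arrows form a category under
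$$(g\cdot f)(p,x)=g(p,f(p,x)).$$
An ordinary morphism $h$ is regarded as the arrow $h\circ\pi_2$, which ignores $p$. The symbol $\circ$ always means composition in $\mathbb C$.

For a strong functor $H$, put $\hat Hf=Hf\circ\mathrm{st}\colon HX\rightsquigarrow HY$. By definition of the composite strength, $\widehat{HK}=\hat H\hat K$. We use three standard facts (cf. [7, §3]).

- *$\hat H$ agrees with $H$ on ordinary morphisms.* This is the unit law of the strength.
- *$\hat H$ is a functor.* Associativity and naturality of the strength give $\mathrm{st}(p,\mathrm{st}(p,t))=H\langle\pi_1,\mathrm{id}\rangle(\mathrm{st}(p,t))$. Applying $H(g\circ(\mathrm{id}\times f))$ to both sides gives $\hat Hg\cdot\hat Hf=\hat H(g\cdot f)$.
- *A strong $\theta\colon H\Rightarrow K$ remains natural.* Indeed, $\theta\cdot\hat Hf=Kf\circ\theta\circ\mathrm{st}=Kf\circ\mathrm{st}\circ(\mathrm{id}\times\theta)=\hat Kf\cdot\theta$.

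For $g\colon X\rightsquigarrow\Omega$, define its *extension*
$$g^\sharp=\sigma\cdot\hat Tg\colon\ TX\rightsquigarrow\Omega .$$
For POMDPs, $g^\sharp(p,t)$ is the expectation of $g(p,-)$ under $t$. Functoriality, naturality and (H1) give the usual rules for extensions:
$$g^\sharp\cdot\hat Tf=(g\cdot f)^\sharp, \tag{R1}$$
$$g^\sharp\cdot\eta=\sigma\cdot\eta\cdot g=g, \tag{R2}$$
$$g^\sharp\cdot\mu=\sigma\cdot\mu\cdot\hat T\hat Tg=\sigma\cdot T\sigma\cdot\hat T\hat Tg=g^{\sharp\sharp}, \tag{R3}$$
$$\rho\cdot\hat F(g^\sharp)\cdot\lambda=\rho\cdot F\sigma\cdot\lambda\cdot\hat T\hat Fg=\sigma\cdot T\rho\cdot\hat T\hat Fg=(\rho\cdot\hat Fg)^\sharp. \tag{R4}$$

In this notation, the definitions of $\Phi=\Phi_c$ and $\Phi'=\Phi_{c'}$ read
$$\Phi v=\rho\cdot\hat F\big((v\circ k_o)^\sharp\big)\cdot d, \tag{4}$$
$$\Phi' w=\rho\cdot\hat F\big((w\circ k_q)^\sharp\cdot\alpha\cdot\mu\big)\cdot\lambda\cdot\hat Td\cdot\iota. \tag{5}$$
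To obtain (5), apply (4) to $c'$. Its map $d'(p,b)=\delta'(b)(p(\varepsilon))$ equals $F\alpha\cdot F\mu\cdot\lambda\cdot\hat Td\cdot\iota$, by naturality of the strength along $p\mapsto p(\varepsilon)$.

## 4. Proof of the theorem

For $v\colon S\rightsquigarrow\Omega$, let
$$Lv=v^\sharp\cdot\iota\colon\ B\rightsquigarrow\Omega .$$

**Step 1: $L\bot=\bot$.** Write $\bot_X$ for the least arrow $X\rightsquigarrow\Omega$. Precomposition preserves it, so (R1), (1) and (R2) give
$$L\bot_S=(\bot_O\cdot o)^\sharp\cdot\iota=\bot_O^\sharp\cdot To\cdot\iota=\bot_O^\sharp\cdot\eta\cdot q=\bot_O\cdot q=\bot_B .$$

**Step 2: $(Lv)\circ k_q=L(v\circ k_o)$.** Define $m\colon O\times S\rightsquigarrow\Omega$ by $m(p,(y,s))=v(\partial(p,y),s)$, so that $m\cdot\langle o,\mathrm{id}\rangle=v\circ k_o$. Then
$$\begin{aligned}
(Lv)(k_q(p,b))
&=(\sigma\circ Tv)\big(\mathrm{st}(\partial(p,qb),\iota b)\big)\\
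&=(\sigma\circ Tm)\big(\mathrm{st}(p,\mathrm{st}(qb,\iota b))\big)&&\text{(st is natural and associative)}\\
&=\big(m^\sharp\cdot T\langle o,\mathrm{id}\rangle\cdot\iota\big)(p,b)&&\text{(H2)}\\
&=L(v\circ k_o)(p,b)&&\text{(R1)}.
\end{aligned}$$

**Step 3: $\Phi'(Lv)=L(\Phi v)$.** Put $g=v\circ k_o$. Decomposing into beliefs does not change an average, since (R1), (R3) and (3) give
$$(Lg)^\sharp\cdot\alpha=g^{\sharp\sharp}\cdot T\iota\cdot\alpha=g^\sharp\cdot\mu\cdot T\iota\cdot\alpha=g^\sharp. \tag{6}$$
Therefore
$$\begin{aligned}
\Phi'(Lv)
&=\rho\cdot\hat F\big((Lg)^\sharp\cdot\alpha\cdot\mu\big)\cdot\lambda\cdot\hat Td\cdot\iota&&\text{(5), Step 2}\\
&=\rho\cdot\hat F(g^{\sharp\sharp})\cdot\lambda\cdot\hat Td\cdot\iota&&\text{(6), (R3)}\\
&=\big(\rho\cdot\hat F(g^\sharp)\cdot d\big)^\sharp\cdot\iota&&\text{(R4) for }g^\sharp\text{, (R1)}\\
&=L(\Phi v)&&\text{(4)}.
\end{aligned}$$

**Conclusion.** Steps 1 and 3 give, for every $n$,
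$$(\Phi')^n(\bot)=L\big(\Phi^n(\bot)\big). \tag{7}$$
By (2) and (R2), $(Lv)\cdot e=v^\sharp\cdot\eta=v$. Hence $(\Phi')^n(\bot)\cdot e=\Phi^n(\bot)$. Since $q\circ e=o$, for all $u$ and $n$ we obtain
$$(\Phi')^n(\bot)\circ\langle\tilde u\circ q,\mathrm{id}\rangle\circ e\circ i
=(\Phi')^n(\bot)\circ\langle\tilde u\circ o,e\rangle\circ i
=\Phi^n(\bot)\circ\langle\tilde u\circ o,\mathrm{id}\rangle\circ i .$$
So the joins defining $V(c')$ and $V(c)$ agree term by term. ∎

## 5. Remarks

**Why the proof is shorter.** The equality $(\Phi')^n(\bot)\cdot e=\Phi^n(\bot)$, which [2] also establishes, concerns only beliefs concentrated on one state. A transition generally leaves this class of beliefs, so the equality does not serve directly as an induction hypothesis. Equation (7) gives the value at every belief and is preserved by a single step. This removes the need for the towers $(FT)^n$ and the iterated distributive laws.

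**Why strictness is unnecessary.** Strictness asks that the average of $\bot$ be $\bot$ on all of $TX$. The proof needs this only on beliefs, where it follows from (1).

For example, in $\mathbf{Set}$ let $T$ be the finite powerset monad including $\emptyset$. Let $F$, $\lambda$ and $\rho$ be identities, let $\Omega=\{\mathrm f<\mathrm t\}$, and let $\sigma=\bigwedge$. Then (H1) holds. The beliefs are the nonempty finite subsets of single fibres of $o$, so (H2) holds. Sending $U$ to the set of its nonempty intersections with those fibres gives a map $\alpha$ satisfying (3).

Strictness fails here because $\bigwedge\emptyset=\mathrm t$, which is why [2, §§4, 6] sets this model aside. The theorem above applies to it.
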